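\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{An inverse obstacle problem with friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\p{\partial}
\def\R{\mathbb R}
\def\ve{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
We consider the recovery of a rigid obstacle that is in unilateral frictional contact with a surrounding isotropic elastic body. Without friction, any single non-rigid boundary measurement is known to determine the obstacle. We show that this is false, in every dimension, for every sufficiently small positive Coulomb coefficient. On the other hand, two suitable measurements determine the obstacle under an arbitrary unknown friction law. Moreover, finitely many terms of any fixed dense sequence of loads determine both the obstacle and its variable Coulomb coefficient, provided that the latter is smooth and at most $\sqrt2$. The uniqueness results hold for all weak solutions and do not require the direct problem to be uniquely solvable.
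\end{abstract}

\maketitle

\section{Introduction}

An elastic body pressed against a rigid obstacle may separate from it, stick to it, or slide along it, and the regions where this happens are not known in advance. The standard model combines the Signorini conditions with Coulomb's law of friction \cite{DL,EJK}. For frictionless contact, de Hoop, Lassas, Lu, Oksanen and Zhao \cite{HLLOZ} proved that one measurement on the exterior boundary determines the obstacle, unless the applied displacement is a rigid motion. In this paper we treat the problem with friction. We first describe the model, and then state what the measurements do and do not determine.

\subsection{Contact with friction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth connected boundary and outward unit normal $\nu$, and let $\Gamma\subset\p\Omega$ be a nonempty open set. The Lam\'e coefficients $\lambda,\mu\in C^\infty(\overline\Omega)$ are positive and known, and
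\[
\ve(u)=\tfrac12(\nabla u+\nabla u^T),\qquad \sigma(u)=2\mu\,\ve(u)+\lambda(\dv u)I .
\]
An \emph{obstacle} is an open set $O\subset\subset\Omega$ with smooth boundary such that $U=\Omega\setminus\overline O$ is connected. It may be empty or disconnected. A \emph{load} is a field $f\in C^\infty(\p\Omega;\R^n)$. It is \emph{rigid} if $f(x)=c+Ax$ with $A^T=-A$. The displacement $u\in H^1(U;\R^n)$ satisfies
\begin{equation}\label{lame}
\dv\sigma(u)=0\ \text{ in }U,\qquad u=f\ \text{ on }\p\Omega .
\end{equation}
Let $N$ be the unit normal pointing out of $O$, and write $u=u_NN+u_\tau$ on $\p O$. The force exerted by the obstacle and the contact pressure are
\[
t=t(u)=-\sigma(u)N\in H^{-1/2}(\p O;\R^n),\qquad p=t\cdot N .
\]

We call a solution of \eqref{lame} a \emph{contact state} if
\begin{equation}\label{contact}
u_N\ge0,\qquad p\ge0,\qquad u_N\,t=0,\qquad \pair tu\le0\qquad\text{on }\p O .
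\end{equation}
The third condition means that $\pair t{u_N\varphi}=0$ for all smooth vector fields $\varphi$. In words, there is no penetration, no adhesion and no force at a distance, and the obstacle supplies no energy. Nothing else is assumed about the friction law. It may be anisotropic or slip dependent, and its strength is not restricted.

The main example is the static Coulomb law with a continuous coefficient $F:\p O\to[0,\infty)$. Recall that a nonnegative $p\in H^{-1/2}$ is a measure, and that its pairing with $H^{1/2}$ is integration of quasi-continuous representatives \cite{AH}. We call a solution of \eqref{lame} a \emph{Coulomb solution} for $(O,F)$ if, for some Borel tangent field $\zeta$ with $|\zeta|\le1$,
\begin{equation}\label{coulomb}
\begin{cases}
u_N\ge0,\quad p\ge0,\quad t=p\,(N-F\zeta)&\text{on }\p O,\\
u_N=0,\quad \zeta\cdot u=|u|&p\text{-almost everywhere}.
\end{cases}
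\end{equation}
For Lipschitz $F$, the Radon--Nikodym theorem shows that this is the usual quasi-variational inequality of \cite{DL,EJK}. Coulomb solutions are contact states, and $F=0$ gives the Signorini problem. Existence is known for small coefficients \cite{NJH,EJK}, while uniqueness can fail for large ones \cite{Hild}.

We say that two displacements, possibly for different obstacles, \emph{have the same data} if they have the same load and the same traction $\sigma(u)\nu|_\Gamma$. The frictionless result \cite[Theorem 2]{HLLOZ} then reads as follows.
\begin{equation}\label{frictionless}
\parbox{0.85\linewidth}{\it If $F=0$ and the solutions for $O_1$ and $O_2$ have the same data for one non-rigid load, then $O_1=O_2$.}
\end{equation}

\subsection{Unique determination}
Our first result shows that two measurements can identify an obstacle when the friction law is completely unknown. The word \emph{generic} refers to a residual set in the $C^\infty$ topology.

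\begin{main}\label{thm-two}
For every obstacle $O_1$ there is a nonempty open set $\mathcal L$ of loads, each of which has exactly one contact state for $O_1$, with the following property. Choose a generic $f_0\in\mathcal L$ and then a generic $f_1\in\mathcal L$. If $O_2$ is any obstacle, and for both $f_0$ and $f_1$ there are contact states for $O_1$ and $O_2$ with the same data, then $O_1=O_2$.
\end{main}

The set $\mathcal L$ depends on $O_1$. In our second result the loads are fixed without any knowledge of the obstacle, and the friction coefficient is recovered as well.

\begin{main}\label{thm-finite}
Let $(f_k)_{k\ge1}$ be any dense sequence in $C^\infty(\p\Omega;\R^n)$, and let $O_1$ be an obstacle.

{\rm(a)} There is $m<\infty$ with the following property. If $O_2$ is any obstacle, and for each of $f_1,\dots,f_m$ there are contact states for $O_1$ and $O_2$ with the same data, then $O_1=O_2$. One value of $m$ works for all $O_1$ in a family that is compact in the $C^\infty$ topology.

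{\rm(b)} Let $F_1\in C^\infty(\p O_1)$ with $0\le F_1\le\sqrt2$. There is $m<\infty$ with the following property. If $O_2$ is any obstacle, $F_2\ge0$ is any continuous function on $\p O_2$, and for each of $f_1,\dots,f_m$ there are Coulomb solutions for $(O_1,F_1)$ and $(O_2,F_2)$ with the same data, then $O_1=O_2$ and $F_1=F_2$.
\end{main}

\begin{remark}
No a priori bound is imposed on $(O_2,F_2)$, and the unknowns do not lie in a finite dimensional family. If a load has several equilibria, it does not matter which one is observed. The number $m$ comes from a compactness argument, and we do not know whether it can be bounded independently of $O_1$ for a well chosen sequence. For small friction and a compact family of obstacles, however, two measurements suffice if the second load may depend on the outcome of the first; see Proposition \ref{adaptive}. The constant $\sqrt2$ is not claimed to be optimal.
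\end{remark}

\subsection{A single measurement}
Our third result shows that \eqref{frictionless} does not survive even an arbitrarily small amount of friction. This happens in a homogeneous body with a known constant coefficient.

\begin{main}\label{thm-counter}
Let $n\ge2$ and let $\lambda,\mu>0$ be constants. There is $F_0>0$ such that for every constant $F\in(0,F_0)$ there are a domain $\Omega$, connected obstacles $\emptyset\ne O_2\subset\subset O_1$, all with real analytic boundary, and a non-rigid load $f$ with the following properties.

{\rm(a)} Each of $(O_1,F)$ and $(O_2,F)$ has exactly one Coulomb solution with load $f$, and the two solutions have the same traction on all of $\p\Omega$.

{\rm(b)} If $n=2$, then for every load $f'$ near $f$ there are an obstacle $O_1'\supset\supset O_2$ and a smooth coefficient $F'>0$ such that $(O_1',F')$ and $(O_2,F)$ have Coulomb solutions with load $f'$ and the same traction on $\p\Omega$.
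\end{main}

By (b), in the plane even a generic single measurement can fail when the coefficient is unknown.

The proof of \eqref{frictionless} follows Schiffer \cite{LP}: the contact forces do no work on the region between two candidate obstacles, so this region is unstrained. With friction, the force on the outer candidate does positive work on the region. For Theorem \ref{thm-counter} we build an annular layer that is kept under stress by this work. The layer rotates over a slightly corrugated inner obstacle, and the corrugation presses it against the outer one.

For Theorems \ref{thm-two} and \ref{thm-finite}(a) we use loads that detach the body from $O_1$. We show that no friction law can hold it back, and that additional loads prevent a competing obstacle from exerting any force outside $O_1$. The main difficulty in Theorem \ref{thm-finite}(b) is that $F_1$ is visible only where the body slides under pressure. Finitely many loads must therefore force every weak solution to slide on sets that cover $\p O_1$ without the smallest gap. We obtain this from a coercivity estimate, which is the source of the constant $\sqrt2$, and an $\epsilon$-regularity argument near sliding states.

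\subsection{Motivations and related results}
Identifiability of a frictionless Signorini boundary in the plane was studied in \cite{BCEJ}. After the general result \cite{HLLOZ}, Zhao \cite{Zhao} recovered a frictionless obstacle together with its gap function from the whole local Dirichlet-to-Neumann map, and Wang \cite{Wang} proved double logarithmic stability estimates in the frictionless case. The classical obstacle problem is treated in \cite{CLLOZ}. For friction, the recovery of Tresca coefficients on a known surface is studied in \cite{HLLO,BKOR}. We are not aware of an earlier uniqueness or non-uniqueness theorem for an unknown obstacle with Coulomb friction. A linear scalar analogue is the Robin problem, where one measurement does not determine an unknown boundary \cite{CK} but two suitable ones do \cite{Bacchelli}.

We borrow several ideas. The use of Runge approximation to detach the body from a frictionless obstacle is due to Zhao \cite{Zhao}. Sets of finite perimeter are used in Schiffer's argument as in \cite{HLLOZ}. The comparison with a sliding state in Sections \ref{sec-coef} and \ref{sec-counter} is of the kind used in Renard's uniqueness criterion \cite{Renard}, and Section \ref{sec-slide} follows the classical blow-up scheme for excess decay.

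\section{Preliminary constructions}\label{sec-prelim}

We use unique continuation for the Lam\'e system \cite{AM}: a solution in a connected open set vanishes if it vanishes in a ball, or if its Cauchy data vanish on a smooth open piece of the boundary. Solutions of \eqref{lame} are smooth away from $\p O$.

Fix an obstacle $O$ and put $a(u,v)=\int_U\sigma(u):\ve(v)\,dx$. If $u$ solves \eqref{lame}, then $a(u,v)=\pair{t(u)}v$ for all $v\in H^1(U)$ that vanish on $\p\Omega$. For $g\in H^{1/2}(\p O)$, let $Eg$ be the solution of the Lam\'e system that equals $g$ on $\p O$ and $0$ on $\p\Omega$, and put $\Lambda g=t(Eg)$. The operator $\Lambda$ is symmetric, and by Korn's inequality $\pair{\Lambda g}g=a(Eg,Eg)$ is comparable to $\|g\|_{H^{1/2}}^2$. Let $v_f\in C^\infty(\overline U)$ be the solution of \eqref{lame} with $t(v_f)=0$. Every solution of \eqref{lame} satisfies
\begin{equation}\label{split}
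u-v_f=E\big((u-v_f)|_{\p O}\big),\qquad t(u)=\Lambda\big((u-v_f)|_{\p O}\big).
\end{equation}

Obstacles carry the usual metrizable $C^\infty$ topology, in which the obstacles near $O$ are its images under diffeomorphisms that are close to the identity and equal to it near $\p\Omega$. After pulling back, $\Lambda$ depends continuously on $O$ in operator norm, and $v_f\in C^\infty(\overline U)$ depends continuously on $(O,f)$.

The first part of the next lemma is the approximate controllability used in \cite{Zhao}.

\begin{lemma}\label{runge}
{\rm(i)} The traces $v_f|_{\p O}$ are dense in $C^\infty(\p O;\R^n)$.

{\rm(ii)} Let $x_1,\dots,x_K\in U$ be distinct and let $\xi_1,\dots,\xi_K\in\R^n\setminus0$. Then both maps
\[
f\mapsto\big(v_f(x_i)\cdot \xi_i\big)_{i=1}^K,\qquad f\mapsto\big(\sigma(v_f)(x_i)\xi_i\cdot \xi_i\big)_{i=1}^K
\]
are onto $\R^K$.
\end{lemma}

\begin{proof}
Suppose that $h$ annihilates all $v_f$, where $h$ is a distribution on $\p O$ in case (i), and a distribution of order at most one supported in $\{x_i\}$ in case (ii). It suffices to show that $h=0$. Let $z$ solve the mixed problem with $z=0$ on $\p\Omega$, with traction $h$ on $\p O$ and no body force in case (i), and with body force $h$ and no traction on $\p O$ in case (ii). Green's formula gives $\int_{\p\Omega}\sigma(z)\nu\cdot f=0$ for all $f$. In case (i), unique continuation gives $z=0$ in $U$, so $h=0$. In case (ii) it shows that $z$ is supported in $\{x_i\}$. If $z\neq0$, then $\dv\sigma(z)$ has order at least two by ellipticity, which is impossible.
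\end{proof}

\begin{definition}
A load $f$ is \emph{lifting} for $O$ if it is non-rigid, $(v_f)_N>0$ on $\p O$, and the field $h=(v_f)_\tau/(v_f)_N$ satisfies
\begin{equation}\label{lift}
\sup_{g\ne0}\frac{|\pair{\Lambda g}{g_Nh}|}{\pair{\Lambda g}g}<1 .
\end{equation}
For $O=\emptyset$, every non-rigid load is lifting.
\end{definition}

This is an open condition on $(O,f)$. Since \eqref{lift} holds when $h$ is small in $C^1$, lifting loads exist: by Lemma \ref{runge} we can choose a non-rigid $f$ with $v_f|_{\p O}$ close to $N$. Clearly $v_f$ is then a Coulomb solution for every $F$. The point of the definition is that friction cannot produce any other equilibrium.

\begin{lemma}\label{separation}
If $f$ is lifting for $O$, then $v_f$ is the only contact state with load $f$.
\end{lemma}

\begin{proof}
Let $u$ be a contact state, $v=v_f$ and $g=(u-v)|_{\p O}$. Then $t=\Lambda g$ and $v=v_NN+(u_N-g_N)h$ on $\p O$. By \eqref{contact},
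\[
\pair{\Lambda g}g=\pair tu-\pair p{v_N}-\pair t{u_Nh}+\pair t{g_Nh}\le\pair{\Lambda g}{g_Nh}.
\]
Hence $g=0$ by \eqref{lift}, and $u=v$ by \eqref{split}.
\end{proof}

\section{Inverse obstacle problem for a general friction law}\label{sec-obst}

In this section $U_j=\Omega\setminus\overline{O_j}$, and $v_f$ refers to $O_1$. Let $g_0,\dots,g_m$ be lifting loads for $O_1$ and write $v_k=v_{g_k}$. We consider the following property.
\begin{equation}\label{property}
\parbox{0.85\linewidth}{\it If $S\subset U_1$ is a smooth piece of hypersurface with unit normal $N$, on which $v_k\cdot N\ge0$ and $(v_k\cdot N)\,\sigma(v_k)N=0$ for all $k$, then $\sigma(v_0)N=0$ on $S$.}
\end{equation}

\begin{proposition}\label{criterion}
Assume \eqref{property}. If for each $k$ there is a contact state $u_k$ for $O_2$ with the same data as $v_k$, then $O_1=O_2$.
\end{proposition}

\begin{proof}
Let $G$ be the component of $U_1\cap U_2$ that contains a collar of $\p\Omega$. By unique continuation, $u_k=v_k$ in $G$. Put $S=\p G\setminus(\p\Omega\cup\p O_1)\subset\p O_2\cap U_1$. Each point of $S$ has a neighborhood $B\subset U_1$ such that $B\cap U_2$ is connected. This set meets $G$, so it lies in $G$. Thus $S$ is open in $\p O_2$, and $u_k$ and $v_k$ have the same Cauchy data on $S$. Now \eqref{contact} and \eqref{property} show that $v_0$ is traction free on $S$. It is also traction free on $\p O_1$.

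Since $\mathcal H^{n-1}(\p G)<\infty$, the set $G$ has finite perimeter \cite[Proposition 3.62]{AFP}. At almost every point of its reduced boundary, its normal agrees up to sign with that of the smooth hypersurface $\p\Omega$, $\p O_1$ or $S$ containing the point \cite[Chapters 15--16]{Maggi}. The Gauss--Green formula for the smooth field $\sigma(v_0)v_0$ therefore gives
\[
\int_G\sigma(v_0):\ve(v_0)=\int_{\p\Omega}\sigma(v_0)\nu\cdot g_0=:\mathcal E .
\]
On the other hand,
\[
\int_{U_1}\sigma(v_0):\ve(v_0)=\mathcal E,\qquad
\int_{U_2}\sigma(u_0):\ve(u_0)=\mathcal E+\pair{t(u_0)}{u_0}\le\mathcal E .
\]
So $\ve(v_0)=0$ in $U_1\setminus\overline G$ and $\ve(u_0)=0$ in $U_2\setminus\overline G$. If one of these sets were nonempty, the corresponding solution would be a rigid motion in a ball, and hence everywhere. As $g_0$ is non-rigid, both sets are empty. Thus $\overline{U_1}=\overline G=\overline{U_2}$.
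\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
Let $\mathcal L$ be the set of lifting loads for $O_1$. By Lemma \ref{separation} and Proposition \ref{criterion}, it suffices to verify \eqref{property} for $v_0=v_{f_0}$ and $v_1=v_{f_1}$.

Consider the countably many lines that are parallel to a coordinate axis and pass through a rational point. Since $n>1$, Lemmas \ref{runge} and \ref{generic} show that for generic $f_0$ the field $v_0$ has no zero in $U_1$ on these lines. Every piece of hypersurface meets such a line, so $v_0$ does not vanish identically on any piece of hypersurface.

Fix such an $f_0$, and let $\phi_s$ be the local flow of $v_0$ in $U_1$. For $j\ge1$ let $Y_j$ be the open set of all $(x,\xi)\in U_1\times\mathbb S^{n-1}$ for which the points $x_i=\phi_{i/j}(x)$, $i=1,\dots,2n$, are defined and distinct. Put $\xi_i=(D\phi_{i/j}(x))^{-T}\xi$. Since $Y_j$ has dimension $2n-1$, the same two lemmas show that for generic $f_1$,
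\begin{equation}\label{nonvanish}
\big(v_1(x_i)\cdot \xi_i\big)_{i=1}^{2n}\ne0,\qquad
\big(\sigma(v_1)(x_i)\xi_i\cdot \xi_i\big)_{i=1}^{2n}\ne0
\end{equation}
for all $j$ and all $(x,\xi)\in Y_j$.

Let $S$ be as in \eqref{property}, and suppose that $\sigma(v_0)N\ne0$ somewhere. After shrinking $S$, the field $v_0$ is tangent to $S$ and has no zero there. After shrinking it again, either $v_1\cdot N=0$ on $S$ or $\sigma(v_1)N=0$ on $S$. Take $x\in S$, $\xi=N(x)$ and $j$ large. The flow preserves $S$ near $x$, so the points $x_i$ are distinct, they lie on $S$, and $\xi_i$ is normal to $S$ at $x_i$. This contradicts \eqref{nonvanish}.
\end{proof}

A dense sequence can miss a residual set. For Theorem \ref{thm-finite} we therefore need an open condition that implies \eqref{property}.

\begin{proof}[Proof of Theorem \ref{thm-finite}{\rm(a)}]
For every $(x,\xi)\in\overline{U_1}\times\mathbb S^{n-1}$ the functional $f\mapsto v_f(x)\cdot \xi$ is nonzero. This is clear on $\p\Omega$ and follows from Lemma \ref{runge} elsewhere. By Lemma \ref{generic}, for a generic $2n$-tuple $(g_1,\dots,g_{2n})$ of loads the numbers $v_k(x)\cdot \xi$, $1\le k\le 2n$, never vanish simultaneously. Choose such a tuple in a convex open set of lifting loads, and let $g_0$ be its average. Then
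\begin{equation}\label{opencond}
\max\big\{v_0(x)\cdot \xi,\,-v_1(x)\cdot \xi,\dots,-v_{2n}(x)\cdot \xi\big\}>0\quad\text{on }\overline{U_1}\times\mathbb S^{n-1}.
\end{equation}
Condition \eqref{opencond} implies \eqref{property}, because it forces $v_0\cdot N>0$ on $S$. By compactness it is an open condition on $(O_1,g_0,\dots,g_{2n})$, and so is the lifting property. Hence both are satisfied by $2n+1$ terms of the sequence $(f_k)$, simultaneously for all obstacles near $O_1$. The claim follows from Lemma \ref{separation}, Proposition \ref{criterion} and, for a compact family, a finite covering.
\end{proof}

For small friction, a lifting load can be found from one preliminary measurement.

\begin{proposition}\label{adaptive}
Let $\mathcal A$ be a compact family of obstacles and $f$ a non-rigid load. There are $F_*>0$ and a map $h\mapsto g_h$ from tractions on $\Gamma$ to a finite set of loads with the following property. Let $O_1,O_2\in\mathcal A$ have coefficients $F_1,F_2\le F_*$. If both have Coulomb solutions with load $f$ and traction $h$ on $\Gamma$, and they have Coulomb solutions with the same data for the load $g_h$, then $O_1=O_2$.
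\end{proposition}

\begin{proof}
Let $O^k\to O$ in $\mathcal A$ and $\sup F^k\to0$, and let $u^k$ be Coulomb solutions for $(O^k,F^k)$ with load $f$. Since $\pair{t^k}{u^k}\le0$, the $u^k$ are bounded in $H^1$, and so the $p^k$ are bounded in $H^{-1/2}$. If $z=f$ on $\p\Omega$ and $z_N\ge0$ on $\p O^k$, then
\[
a(u^k,z-u^k)\ge\pair{t^k}z\ge-\sup F^k\int|z|\,dp^k\ge -C\sup F^k\,\|z\|_{H^1}.
\]
Pull back to $\Omega\setminus\overline O$, rotating the components near $\p O$ so that the normals correspond. By lower semicontinuity, every weak limit of the $u^k$ satisfies the variational inequality of the frictionless problem for $O$. The tractions on $\Gamma$ converge weakly along the same subsequence.

Let $\mathcal A_h$ be the set of obstacles in $\mathcal A$ that can produce the traction $h$ under the load $f$ with a coefficient at most $F_*$. By the previous paragraph, compactness and \eqref{frictionless}, the diameter of $\mathcal A_h$ tends to zero as $F_*\to0$, uniformly in $h$. Cover $\mathcal A$ by finitely many open sets, each having a common lifting load. For small $F_*$, every $\mathcal A_h$ lies in one of them, and we let $g_h$ be the corresponding load. By Lemma \ref{separation}, the solutions for $O_1,O_2\in\mathcal A_h$ with load $g_h$ are also frictionless solutions. Now \eqref{frictionless} applies again.
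\end{proof}

\section{Stability of sliding}\label{sec-slide}

In this section and the next, $O$ is fixed, $F\in C^\infty(\p O)$ and $0\le F\le\sqrt2$. Lemma \ref{symbol} provides a constant $\gamma$, valid at all points of $\p O$, with $\sqrt2\,\gamma<1$. We show that a weak solution which is close in energy to a sliding state slides under pressure throughout a fixed neighborhood.

\begin{proposition}\label{epsreg}
Let $x_0\in\p O$ and $K>0$. Let $\bar u\in C^\infty(\overline U)$ satisfy $\bar u=T$ and $t(\bar u)=N-FT$ on $\p O$ near $x_0$, where $T$ is a unit tangent field. There are $\delta>0$ and a neighborhood $W$ of $x_0$ in $\p O$ with the following property. If $u\in H^1(U)$ satisfies \eqref{coulomb}, $|\dv\sigma(u)|\le K$ and $\|u-\bar u\|_{H^1(U)}\le\delta$, then $W\subset\supp(|u|\,p)$.
\end{proposition}

\begin{proof}
We use boundary normal coordinates $y=(y',y_n)$, $y_n>0$, and take components in a smooth orthonormal frame whose last vector is $N$ on $\p O$. For test fields $\varphi$ supported in the chart,
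\begin{equation}\label{flat}
\int(A\nabla u+Bu):\nabla\varphi+(B'\nabla u+B''u+h)\cdot\varphi\,dy=\pair t\varphi ,
\end{equation}
where $A,B,B',B''$ are smooth, $|h|\le CK$, and $t=p(e_n-F\zeta)$ is a measure on $\{y_n=0\}$. At a boundary point $z$, the tensor $A(z)$ is a constant Lam\'e tensor, up to a positive factor and a linear change of $y'$.

A \emph{sliding jet} at $z$ is an affine map $\ell(y)=c+G(y-z)$ such that $\ell_n=0$ on $\{y_n=0\}$, $c\ne0$, and
\begin{equation}\label{jet}
-(A(z)G+B(z)c)e_n=q\,(e_n-F(z)\hat c)\quad\text{for some }q>0,\qquad \hat c=c/|c| .
\end{equation}
The first order Taylor polynomials of $\bar u$ at the points of a small compact neighborhood $W$ of $x_0$ are sliding jets. Fix $C_0$ such that they satisfy $|c|+|c|^{-1}+|G|+q+q^{-1}\le C_0/2$, and call a sliding jet \emph{admissible} if this sum is at most $C_0$. Define the excess
\[
X(r,\ell)=\big\|r^{-1}(u-\ell)(z+r\,\cdot)\big\|_{H^1(B_1^+)}+r^{1/3}.
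\]

\smallskip
\noindent\emph{Claim.} There are $\theta\in(0,\frac12)$ and $\kappa_0,C_1>0$ such that the following holds. If $\ell$ is admissible at $z\in W$ and $X(r,\ell)\le\kappa\le\kappa_0$, then there is a sliding jet $\ell'$ at $z$ with
\[
X(\theta r,\ell')\le\kappa/2,\qquad |c'-c|+|G'-G|+|q'-q|\le C_1\kappa .
\]

\smallskip
The constants $\theta$ and $C_1$ are fixed in Step 3. Suppose that the claim fails along a sequence $u_k,z_k,r_k,\ell_k$ with $\kappa_k\to0$. Note that $r_k\le\kappa_k^3$.

\smallskip
\noindent\emph{Step 1: the blow-up limit.} We compose all functions with $y\mapsto z_k+r_ky$, rescale the measures $t_k,p_k$ as densities, and keep the notation. Put $F_k=F(z_k)$ and
\[
w_k=\frac{u_k-\ell_k}{\kappa_kr_k},\qquad s_k=\frac{t_k-q_k(e_n-F_k\hat c_k)}{\kappa_k}.
\]
Then $\|w_k\|_{H^1(B_1^+)}\le1$. By \eqref{flat} and \eqref{jet},
\begin{equation}\label{blow}
\int_{B_1^+}A(z_k)\nabla w_k:\nabla\varphi=\pair{s_k}\varphi+O(r_k/\kappa_k)\|\varphi\|_{H^1}
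\end{equation}
for $\varphi$ vanishing near $|y|=1$. So $s_k$ and $p_k=q_k+\kappa_ks_{k,n}$ are locally bounded in $H^{-1/2}$. Passing to a subsequence, $w_k\rightharpoonup w$, $s_k\rightharpoonup s$, $z_k\to z$ and $c_k\to c$. If $a_0$ is the form on the half-space with coefficient $A(z)$, then $a_0(w,\varphi)=\pair s\varphi$.

Let $\eta\in C_0^\infty(B_1)$. On the flat boundary $w_{k,n}\ge0$, with equality $p_k$-almost everywhere. Therefore
\[
q_k\int\eta^2w_{k,n}\,dy'=-\kappa_k\pair{s_{k,n}}{\eta^2w_{k,n}}\to0,
\]
and $w_n=0$ there. Next, \eqref{coulomb} gives, $p_k$-almost everywhere,
\begin{equation}\label{direction}
|\hat c_k-\zeta_k|\le 2|u_k-c_k|/|c_k|,\qquad(\hat c_k-\zeta_k)\cdot(u_k-c_k)\le0 .
\end{equation}
Both inequalities also hold where $u_k=0$. As $u_k-c_k=r_kG_ky+\kappa_kr_kw_k$, the first one yields
\begin{equation}\label{direction2}
|\hat c_k-\zeta_k|+|F_k\hat c_k-F\zeta_k|\le Cr_k(1+|w_k|).
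\end{equation}
The integrals $\int\eta^2(1+|w_k|)\,dp_k$ are bounded, and
\[
s_k-s_{k,n}(e_n-F_k\hat c_k)=\kappa_k^{-1}p_k(F_k\hat c_k-F\zeta_k).
\]
The right side thus tends to zero in distributions. Hence $w$ satisfies the linear boundary conditions
\begin{equation}\label{linear}
w_n=0,\qquad s=s_n(e_n-F(z)\hat c),\qquad\text{where }s=-(A(z)\nabla w)e_n .
\end{equation}

\smallskip
\noindent\emph{Step 2: strong convergence.} Put $M_kv=v+F_k(\hat c_k\cdot v)e_n$ and let $M=\lim M_k$. Then
\[
\kappa_k\pair{s_k}{\eta^2M_kw_k}=-q_k\int\eta^2w_{k,n}\,dy'+\int\eta^2(F_k\hat c_k-F\zeta_k)\cdot w_k\,dp_k .
\]
By \eqref{direction} and \eqref{direction2},
\begin{align*}
(F_k\hat c_k-F\zeta_k)\cdot w_k
&=(F_k-F)\hat c_k\cdot w_k+F(\hat c_k-\zeta_k)\cdot\Big(\frac{u_k-c_k}{\kappa_kr_k}-\frac{G_ky}{\kappa_k}\Big)\\
&\le C\frac{r_k}{\kappa_k}(1+|w_k|).
\end{align*}
So $\pair{s_k}{\eta^2M_kw_k}\le Cr_k/\kappa_k^2\to0$. Also $\pair s{\eta^2Mw}=0$ by \eqref{linear}. Weak convergence now gives
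\begin{equation}\label{limsup}
\limsup_{k\to\infty}\pair{s_k-s}{\eta^2M(w_k-w)}\le0 .
\end{equation}
Let $d_k=\eta(w_k-w)$ and $\varphi_k=d_k+F(z)E_0\big((\hat c\cdot d_k)e_n\big)$, where $E_0$ extends boundary values as a finite energy solution for $a_0$ in the half-space. Such an extension minimizes the energy, so Lemma \ref{symbol} and Plancherel's theorem give
\[
(1-\sqrt2\,\gamma)\,a_0(d_k,d_k)\le a_0(d_k,\varphi_k).
\]
Both $w_k-w$ and $\varphi_k$ tend to zero weakly in $H^1(B_1^+)$ and strongly in $L^2(B_1^+)$. Therefore, by \eqref{blow},
\[
a_0(d_k,\varphi_k)=a_0(w_k-w,\eta\varphi_k)+o(1)=\pair{s_k-s}{\eta^2M(w_k-w)}+o(1).
\]
By \eqref{limsup} and Korn's inequality, $w_k\to w$ strongly in $H^1(B_{1/2}^+)$.

\smallskip
\noindent\emph{Step 3: improvement of the jet.} The conditions \eqref{linear} satisfy the complementing condition. Indeed, if $b\in\mathbb C^n$ is the boundary amplitude of a decaying exponential solution satisfying them, then in the notation of Lemma \ref{symbol},
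\[
\Lambda_0b\cdot\bar b=-F(z)(\Lambda_0b\cdot e_n)(\hat c\cdot\bar b)\le\sqrt2\,\gamma\,\Lambda_0b\cdot\bar b,
\]
so $b=0$. Elliptic regularity \cite{Morrey} gives $\|w\|_{C^2(B_{1/2}^+)}\le C_2$. The constant is independent of the sequence, because $(z,\hat c)$ ranges over a compact set. Put
\[
c_k'=c_k+\kappa_kr_kw(0),\qquad G_k'=G_k+\kappa_k\nabla w(0),\qquad q_k'=q_k+\kappa_ks_n(0).
\]
By \eqref{linear}, the corresponding affine map has zero last component on the flat boundary and satisfies \eqref{jet} at $z_k$ up to an error $o(\kappa_k)$. The map $v\mapsto(A(z_k)(v\otimes e_n))e_n$ is uniformly invertible, so changing the last column of $G_k'$ by $o(\kappa_k)$ gives a sliding jet $\ell_k'$. By Step 2 and Taylor's formula,
\[
\limsup_{k\to\infty}\kappa_k^{-1}X(\theta r_k,\ell_k')\le CC_2\theta+\theta^{1/3}.
\]
Fix $\theta$ so that the right side is less than $1/2$, and take $C_1$ large in terms of $C_2$. This contradicts the choice of the sequence and proves the claim.

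\smallskip
\noindent\emph{Step 4: iteration.} Fix $\kappa\le\kappa_0$ so small that changes of total size $2C_1\kappa$ keep the Taylor jets of $\bar u$ admissible. Choose $r_0$ and then $\delta$ so small that $X(r_0,\ell_0)\le\kappa$ at every $z\in W$, where $\ell_0$ is the Taylor jet of $\bar u$ at $z$. The claim gives admissible jets $\ell_j$ with $X(\theta^jr_0,\ell_j)\le2^{-j}\kappa$, $c_j\to c_\infty\ne0$ and $q_j\to q_\infty>0$. At the scales $\theta^jr_0$, the rescaled displacements converge to $c_\infty$ in $H^1(B_1^+)$. By \eqref{blow}, the rescaled pressures converge to $q_\infty$ locally in $H^{-1/2}$. So the rescaled integrals $\int\eta^2|u|\,dp$ tend to $|c_\infty|q_\infty\int\eta^2dy'$, and $z\in\supp(|u|\,p)$.
\end{proof}

\section{Inverse problem for the friction coefficient}\label{sec-coef}

We now find loads that force every Coulomb solution to be close to a sliding state. Fix $x_0\in\p O$ and a smooth tangent field $T$ on $\p O$ with $|T|\le1$ everywhere and $|T|=1$ near $x_0$.

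\begin{lemma}\label{coercive}
There are $c>0$ and a smooth function $0\le\chi\le1$, equal to $1$ near $x_0$, such that $Mg=g+F\chi^2(g\cdot T)N$ satisfies
\[
\pair{\Lambda g}{Mg}\ge c\|g\|_{H^{1/2}}^2\qquad\text{for all }g\in H^{1/2}(\p O;\R^n).
\]
\end{lemma}

\begin{proof}
The operator $\Lambda$ is a classical pseudodifferential operator of order one, and its principal symbol is that of the half-space problem with frozen coefficients \cite{NU}. Fix $\gamma<\gamma'<1/\sqrt2$. Lemma \ref{symbol} and G\aa rding's inequality give
\begin{equation}\label{garding}
|\pair{\Lambda g}{(g\cdot T)N}|\le\gamma'\pair{\Lambda g}g+C\|g\|_{L^2(\p O)}^2 .
\end{equation}
We remove the last term with a slowly varying cutoff. Let $\psi:\R\to[0,1]$ be smooth, with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. Put
\[
\chi(x)=\psi\big(L^{-1}\log\log|x-x_0|^{-1}\big)\quad\text{for }|x-x_0|<1/e,
\]
and $\chi=0$ elsewhere. Below, $o(1)$ refers to $L\to\infty$ and is uniform in the fields involved. Hardy's inequality with the weight $(|x-x_0|\log|x-x_0|)^{-2}$, valid for all $n\ge2$, gives $\|\,|\nabla\chi|\,w\|_{L^2(U)}=o(1)\|w\|_{H^1(U)}$. Hence, for $g,h$ bounded in $H^{1/2}$,
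\begin{gather*}
\pair{\Lambda g}{\chi h}=a(Eg,\chi Eh)=a(\chi Eg,Eh)+o(1)=\pair{\Lambda(\chi g)}h+o(1),\\
\pair{\Lambda(\chi g)}{\chi g}\le a(\chi Eg,\chi Eg)\le\pair{\Lambda g}g+o(1).
\end{gather*}
The support of $\chi$ shrinks to $x_0$. By Sobolev embedding, $\|\chi g\|_{L^2}=o(1)$ and $\|(F-F(x_0))\chi g\|_{H^{1/2}}=o(1)$. Take $h=F\chi(g\cdot T)N$ and apply \eqref{garding} to $\chi g$. For $\|g\|_{H^{1/2}}=1$ we obtain
\[
|\pair{\Lambda g}{F\chi^2(g\cdot T)N}|\le\sqrt2\,\gamma'\pair{\Lambda g}g+o(1).
\]
The lemma follows for large $L$.
\end{proof}

\begin{proposition}\label{slidingloads}
There are a neighborhood $W$ of $x_0$ in $\p O$ and a nonempty open set of loads for which every Coulomb solution for $(O,F)$ satisfies $W\subset\supp(|u|\,p)$.
\end{proposition}

\begin{proof}
Choose a smooth function $b\ge0$ on $\p O$ that equals $1$ near $x_0$ and is supported where $\chi=|T|=1$. Put
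\[
\bar t=b(N-FT),\qquad \bar g=bT-\Lambda^{-1}\bar t\in C^\infty(\p O;\R^n).
\]
By Lemma \ref{runge}, the loads for which $g_f=v_f|_{\p O}$ lies in a given $C^\infty$ neighborhood of $\bar g$ contain a nonempty open set. Let $u$ be a Coulomb solution for such a load, and let $d=u|_{\p O}-bT$. By \eqref{split},
\[
t-\bar t=\Lambda d-\Lambda(g_f-\bar g).
\]
We have $\pair{\bar t}{Md}=\int bu_N\ge0$, while \eqref{coulomb} gives
\[
\pair t{Md}=\int F\big[(\chi^2u\cdot T-|u|)+b(\zeta\cdot T-1)\big]\,dp\le0 .
\]
Thus $\pair{t-\bar t}{Md}\le0$, and Lemma \ref{coercive} yields
\begin{equation}\label{close}
\|d\|_{H^{1/2}}+\|t-\bar t\|_{H^{-1/2}}\le C\|g_f-\bar g\|_{H^{1/2}} .
\end{equation}

The field $v_f$ may be very large inside $U$, so we replace it before applying Proposition \ref{epsreg}. By prescribing the normal derivative in a collar, we obtain a continuous linear map $Z:C^\infty(\p O)\to C^\infty(\overline U)$ with $Zg=g$ and $t(Zg)=0$ on $\p O$. Put
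\[
\tilde u=u-v_f+Zg_f=E\Lambda^{-1}t+Zg_f,\qquad\bar u=E\Lambda^{-1}\bar t+Z\bar g .
\]
The field $\bar u$ is smooth, with trace $bT$ and traction $\bar t$. The field $\tilde u$ has the same trace and traction on $\p O$ as $u$. As $g_f\to\bar g$ in $C^\infty$, the body force $\dv\sigma(\tilde u)=\dv\sigma(Zg_f)$ stays bounded, and $\tilde u\to\bar u$ in $H^1(U)$ by \eqref{close}, uniformly over all Coulomb solutions. Now apply Proposition \ref{epsreg} to $\tilde u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-finite}{\rm(b)}]
Cover $\p O_1$ by finitely many of the sets $W$ given by Proposition \ref{slidingloads} for $(O_1,F_1)$. Take $m$ as in part (a), and enlarge it so that $f_1,\dots,f_m$ meets each of the corresponding open sets of loads. Then $O_1=O_2$. By unique continuation, the two solutions with load $f_k$ are the same field $u_k$. By \eqref{coulomb}, the measure $u_k\cdot t_k$ equals both $-F_1|u_k|p_k$ and $-F_2|u_k|p_k$. So the continuous function $F_1-F_2$ vanishes on $\supp(|u_k|p_k)$, and these sets cover $\p O_1$.
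\end{proof}

\section{Counterexamples to unique solvability}\label{sec-counter}

In this section $\lambda,\mu$ are constant. Let $(\rho,\theta)$ be polar coordinates for $y\in\R^2$, let $J$ be the rotation by $\pi/2$, and put $R(y)=Jy$. For an integer $l\ge2$, to be chosen, and small $\beta\ge0$, put
\[
D_1=\{\rho<1\},\qquad D_2=\{\rho<\tfrac12(1+\beta\cos l\theta)\},\qquad V_\beta=D_1\setminus\overline{D_2}.
\]
On $\p D_j$, let $N$ be the normal pointing out of $D_j$, and let $T=JN$.

For $n=2$ we take $O_j=D_j$ and $\delta=0$. For $n\ge3$ we write $x=(x_1,x')$ and, for small $\delta>0$, put
\[
y(x)=(x_1,|x'|-1/\delta),\qquad O_j=\{x:y(x)\in D_j\}.
\]
We identify a planar field $u$ with $(u_1,u_2x'/|x'|)$. These are exactly the fields that are equivariant under the orthogonal group acting on $x'$. On them the elastic energy form in $O_1\setminus\overline{O_2}$ is a constant multiple of
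\begin{multline*}
a_\delta(u,v)=\int_{V_\beta}\Big[2\mu\,\ve(u):\ve(v)+2\mu(n-2)k^2u_2v_2\\
+\lambda\big(\dv u+(n-2)ku_2\big)\big(\dv v+(n-2)kv_2\big)\Big](1+\delta y_2)^{n-2}dy,
\end{multline*}
where $k=\delta/(1+\delta y_2)$. In particular $a_0$ is the form of plane elasticity.

\subsection{An auxiliary variational inequality}
Define
\begin{gather*}
H=\{z\in H^1(V_\beta;\R^2):z_N=0\text{ on }\p D_1\},\\
\mathcal K=\{z\in H:z_N\ge0\text{ on }\p D_2\}.
\end{gather*}
Let $\omega(z)=\int\psi\,z\cdot R\,dy$, where $\psi$ is smooth, radial, supported in $\{3/4<\rho<7/8\}$ and normalized by $\omega(R)=1$. Put
\[
P=I-FJ,\qquad Q(u,z)=a_\delta(u,Pz)+\omega(u)\omega(z).
\]
We look for $u$ such that
\begin{equation}\label{VI}
u\in\mathcal K,\qquad Q(u,z-u)\ge\omega(z-u)\quad\text{for all }z\in\mathcal K .
\end{equation}

To compare different values of $\beta$, we map $V_\beta$ onto $V_0$ and rotate the components so that $N$ becomes radial. This can be done smoothly in $\beta$, with no change for $\rho>2/3$. Then $H$ and $\mathcal K$ are independent of the parameters and invariant under rotations. The coefficients of $Q$ are smooth in $(y,\beta,F,\delta)$. The only rigid motions in $H$ are the multiples of $R$, so Korn's inequality shows that $Q$ is coercive on $H$ for $(\beta,F,\delta)$ near $0$. By Lemma \ref{stability}, \eqref{VI} has a unique solution, which depends continuously on the parameters, both in $H^1$ and uniformly on $\p V_\beta$. At $(\beta,F,\delta)=0$ the solution is $R$. Hence, for small parameters,
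\begin{equation}\label{slip}
u\cdot T>0\quad\text{on }\p V_\beta,\qquad\omega(u)>0 .
\end{equation}

Near $\p D_1$, the field $u$ solves the Lam\'e system with the boundary conditions
\begin{equation}\label{outer}
u_N=0,\qquad\sigma(u)N\cdot(T+FN)=0 .
\end{equation}
This is a regular elliptic boundary value problem with analytic coefficients. Therefore $u$ is analytic up to $\p D_1$ \cite[Chapter 6]{Morrey}, and $H^1$ convergence of such solutions implies smooth convergence near $\p D_1$. Let $p_1=-\sigma(u)N\cdot N$ on $\p D_1$.

\begin{lemma}\label{balance}
There is $l$ such that for every sufficiently small $F>0$, and then every sufficiently small $\delta\ge0$, there is $\beta=O(F)$ for which $\omega(u)=1$ and $p_1>0$.
\end{lemma}

\begin{proof}
We first choose $l$. On the round annulus $V_0$, with $F=\delta=0$, let $Z_q\in H$ solve $Q(Z_q,z)=\pair q{z_N}$ for all $z\in H$, where $q\in H^{-1/2}(\p D_2)$. Testing with $R$ gives $\omega(Z_q)=0$. So $Z_q$ solves the Lam\'e system, has no tangential traction, and has pressure $q$ on the inner circle. The map from $q$ to the pressure on the outer circle is smoothing and commutes with rotations. Hence it multiplies $e^{ij\theta}$ by a rapidly decreasing sequence $m_j$. The radial solution $y/|y|^2-y$ has inner pressure $2(\lambda+5\mu)$ and outer pressure $2(\lambda+2\mu)$, so $m_0>0$. Fix $l$ so large that
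\begin{equation}\label{modes}
\sum_{j\ne0}|m_{jl}|<m_0 .
\end{equation}

Now let $\delta=0$ and write $u=R+\beta w$. Since $Q(R,\cdot)=\omega$, the field $w$ solves $Q(w,z-w)\ge0$ on the set of $z\in H$ with $z_N\ge-R_N/\beta$ on $\p D_2$. As $\beta\to0$, the function $-R_N/\beta$ converges smoothly to $-\frac l2\sin l\theta$. We subtract a smooth extension of it and apply Lemma \ref{stability}. Thus $w\to w_0$ in $H^1$ as $(\beta,F)\to0$, where $w_0$ solves the inequality on $V_0$ with $F=0$ and the constraint $z_N\ge-\frac l2\sin l\theta$.

We have $w_0=Z_q$ for a measure $q\ge0$, and $q\neq0$ because the zero field violates the constraint. By uniqueness, $q$ is invariant under the rotation by $2\pi/l$. Its Fourier coefficients are bounded in modulus by its mean, so \eqref{modes} shows that the outer pressure of $w_0$ is strictly positive. Consequently $p_1>0$ for small $\beta>0$ and $F$.

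The rotational average of $w_0$ is $\alpha(y/|y|^2-y)$ with $\alpha>0$. Hence
\begin{gather*}
A:=-a_0(w_0,y)=-2(\lambda+\mu)\int_{V_0}\dv w_0=4\alpha(\lambda+\mu)|V_0|>0,\\
B:=a_0(w_0,w_0)=Q(w_0,w_0)>0 .
\end{gather*}
Take $z=0$ and $z=2u$ in \eqref{VI}. Since $PR=R+Fy$, we obtain
\begin{align*}
\omega(u)\big(1-\omega(u)\big)=a_0(u,Pu)&=\beta\big[Fa_0(w,y)+\beta a_0(w,Pw)\big]\\
&=\beta\big[-F(A+o(1))+\beta(B+o(1))\big].
\end{align*}
For small $F$, the function $1-\omega(u)$ therefore has opposite signs at $\beta=FA/(2B)$ and $\beta=2FA/B$. Fix such an $F$. For small $\delta$ these signs persist, and so does the inequality $p_1>0$ on the whole interval between the two values. The intermediate value theorem gives the required $\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-counter}}
Choose the parameters as in Lemma \ref{balance}. Then \eqref{VI} becomes $a_\delta(u,P(z-u))\ge0$ for all $z\in\mathcal K$. Since $P$ is invertible, $u$ solves the Lam\'e system in $O_1\setminus\overline{O_2}$. For $n\ge3$ we use here that, by averaging, it suffices to test with equivariant fields. On both boundary components $P^Tt$ is normal, where $t=-\sigma(u)N$. As $P^{-T}N$ is a positive multiple of $N-FT$, we get
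\[
t=p(N-FT),\qquad p\ge0,\qquad u_N\ge0,\qquad\pair p{u_N}=0
\]
on $\p O_2$. The same relations hold on $\p O_1$, by \eqref{outer} and $p_1>0$. Together with \eqref{slip}, they give \eqref{coulomb} with $\zeta=T$ on both surfaces.

By analyticity, $u$ extends across $\p O_1$ as a solution of the Lam\'e system. For small $\eta\in(0,1)$, put
\[
\Omega=\{|y|<1+\eta\},\qquad f=u|_{\p\Omega}.
\]
Then $u$ is a Coulomb solution for $(O_2,F)$, and its restriction to $\Omega\setminus\overline{O_1}$ is a Coulomb solution for $(O_1,F)$. They have the same Cauchy data on $\p\Omega$.

\smallskip
\noindent\emph{The load is not rigid.} On $\p O_1$ the field $u$ is tangential, and
\begin{equation}\label{divergence}
(\lambda+2\mu)\dv u=-p_1+2\mu\dv_{\p O_1}u .
\end{equation}
Therefore, for small $\eta$,
\[
\int_{\p\Omega}f\cdot\nu=\int_{\Omega\setminus O_1}\dv u=-\frac\eta{\lambda+2\mu}\int_{\p O_1}p_1+O(\eta^2)<0 .
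\]
Rigid loads have zero flux, so $f$ is not rigid.

\smallskip
\noindent\emph{The direct problems are uniquely solvable.} Let $u'$ be any Coulomb solution for $(O_j,F)$ with load $f$. Put $d=u'-u$ and $Md=d+F(d\cdot T)N$. Since $|u_\tau|=u\cdot T$, we have
\begin{gather*}
\pair t{Md}=\int u_N'\,dp\ge0,\\
\pair{t'}{Md}=\int\big[-u_N+F(u'\cdot T-|u'|)+F(\zeta'\cdot u-|u_\tau|)\big]\,dp'\le0 .
\end{gather*}
Extending $N$ and $T$ smoothly in $y$, we obtain $a(d,d)\le CF\|d\|_{H^1}^2$. On the other hand, $\|d\|_{H^1}^2\le Ca(d,d)$ with a constant independent of the small parameters $\beta,\delta,\eta$. To see this, extend $d$ by zero to $\{|y|<3\}\setminus\overline{O_j}$. This set is covered, with bounded overlap, by pieces that are congruent to $C^1$-small deformations of a fixed annulus times the unit ball of $\R^{n-2}$. On each piece Korn's inequality holds uniformly for fields that vanish where $|y|>2$. Hence $d=0$ if $F_0$ is small. This proves (a).

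\smallskip
\noindent\emph{Nearby loads in the plane.} Let $n=2$. For $f'$ near $f$, solve $a(u',P(z-u'))\ge0$ in $\Omega\setminus\overline{O_2}$ on the set of fields with $z=f'$ on $\p\Omega$ and $z_N\ge0$ on $\p O_2$. The form is coercive by the uniform Korn inequality above, and the solution for $f'=f$ is $u$. We pass to a round annulus as before, subtract a smooth extension of $f'$ supported near $\p\Omega$, and apply Lemma \ref{stability}. As $f'\to f$, we get $u'\to u$ in $H^1$ and uniformly on $\p O_2$, and hence also smoothly near $\p O_1$. In particular $u'\cdot T>0$ on $\p O_2$, so $u'$ is a Coulomb solution for $(O_2,F)$.

The circle $\p O_1$ is a periodic orbit of the vector field $u$. Write $u=b(\theta)T$ on it, with $b>0$. By \eqref{divergence}, the logarithm of the derivative of its Poincar\'e map is
\[
\int_0^{2\pi}\frac{\dv u}b\,d\theta=\int_0^{2\pi}\frac{-p_1+2\mu\,\p_\theta b}{(\lambda+2\mu)b}\,d\theta=-\int_0^{2\pi}\frac{p_1}{(\lambda+2\mu)b}\,d\theta<0 .
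\]
So the orbit is hyperbolic, and $u'$ has a periodic orbit that is $C^\infty$ close to it. Let $O_1'$ be the region it bounds. On $\p O_1'$ we have $u_N'=0$, $u'\cdot T>0$ and $p'=-\sigma(u')N\cdot N>0$. The function $F'=\sigma(u')N\cdot T/p'$ is smooth and close to $F$. Thus the restriction of $u'$ to $\Omega\setminus\overline{O_1'}$ is a Coulomb solution for $(O_1',F')$. This proves (b). \qed

\begin{remark}
If $l$ is even, both obstacles are symmetric under $x_1\mapsto-x_1$, and reflecting $u$ gives a second load that does not distinguish them. It has the same nonzero flux as $f$ and the opposite sense of rotation, so the two loads are linearly independent. Thus linear independence of two non-rigid loads is not enough for the conclusion of Theorem \ref{thm-two}.
\end{remark}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{generic}
Let $X$ be a Fr\'echet space and $Y$ a smooth manifold, possibly with boundary, of dimension less than $K$. Let $L:Y\times X\to\R^K$ be continuous, smooth in the first variable, and linear and onto in the second. Then for generic $f\in X$ we have $L(y,f)\ne0$ for all $y\in Y$.
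\end{lemma}

\begin{proof}
Cover $Y$ by countably many compact sets $Y_i$, each having a neighborhood $Y_i'$ on which $L(y,\cdot)$ maps a fixed finite dimensional subspace $X_i$ onto $\R^K$. The set of $f$ for which $L(\cdot,f)$ has no zero on $Y_i$ is open. For any $f$, the set $\{(y,g)\in Y_i'\times X_i:L(y,f+g)=0\}$ is a manifold of dimension less than $\dim X_i$, so its projection to $X_i$ has measure zero. Hence the open set is also dense.
\end{proof}

\begin{lemma}\label{symbol}
Let $\lambda,\mu>0$ be constant, and let $\Lambda_0=\Lambda_0(\xi)$, $\xi\in\R^{n-1}\setminus0$, be the symbol of the map $u\mapsto-\sigma(u)e_n$ for decaying solutions of the Lam\'e system in $\{y_n>0\}$. Then $\Lambda_0$ is Hermitian and positive. For $T\in\R^n$ with $T\perp e_n$ and $|T|\le1$, and for $b\in\mathbb C^n$,
\[
|\Lambda_0b\cdot e_n|\,|b\cdot T|\le\gamma\,\Lambda_0b\cdot\bar b,\qquad
\gamma=\frac12\Big(1+\frac{\lambda+\mu}{\lambda+3\mu}\Big)^{1/2}<\frac1{\sqrt2}.
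\]
\end{lemma}

\begin{proof}
Assume $|\xi|=1$. Put $k=(\lambda+\mu)/(\lambda+3\mu)\in(\frac13,1)$ and $\phi=e^{i\xi\cdot y'-y_n}$. The fields
\[
\nabla\phi,\qquad(i\xi+e_n)\phi-2ky_n\nabla\phi,\qquad\phi\,v\quad(v\perp\xi,e_n)
\]
solve the system. Computing their tractions shows that the orthogonal vectors $i\xi-e_n$, $i\xi+e_n$ and $v$ are eigenvectors of $\Lambda_0$, with eigenvalues $2\mu$, $2\mu k$ and $\mu$. Hence
\[
\Lambda_0e_n\cdot e_n=\mu(1+k),\qquad\Lambda_0^{-1}T\cdot T\le\max\Big\{\frac1\mu,\frac{1+1/k}{4\mu}\Big\}=\frac1\mu .
\]
The vectors $v_1=\Lambda_0^{1/2}e_n$ and $v_2=\Lambda_0^{-1/2}T$ are orthogonal. By Bessel's inequality, $|(w,v_1)|\,|(w,v_2)|\le\frac12|v_1||v_2||w|^2$ for all $w\in\mathbb C^n$. Take $w=\Lambda_0^{1/2}b$.
\end{proof}

\begin{lemma}\label{stability}
Let $\mathcal K$ be a closed convex cone in a Hilbert space $H$, let $Q$ be a bounded coercive bilinear form, and let $\omega\in H^*$. There is a unique $u\in\mathcal K$ with $Q(u,z-u)\ge\omega(z-u)$ for all $z\in\mathcal K$, and it depends locally Lipschitz continuously on $(Q,\omega)$.

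Suppose in addition that $H$ is a closed subspace of $H^1(V;\R^2)$ for a round annulus $V$, and that $H$ and $\mathcal K$ are invariant under the rotations $(\tau_hz)(y)=e^{-hJ}z(e^{hJ}y)$. If the coefficients of $Q$ and $\omega$ stay bounded in $C^1$, then $u|_{\p V}$ depends continuously on $(Q,\omega)$ in the uniform norm.
\end{lemma}

\begin{proof}
Existence and uniqueness are the Lions--Stampacchia theorem \cite{LS}. If $u'$ corresponds to $(Q',\omega')$, adding the two inequalities gives
\[
Q(u-u',u-u')\le\big(\|Q-Q'\|\,\|u'\|+\|\omega-\omega'\|\big)\|u-u'\| ,
\]
which proves the first part. For the second, $\tau_hu$ solves the problem with rotated coefficients, and these differ from the original ones by $O(h)$. So $\|\tau_hu-u\|_{H^1}\le C|h|$, and $u|_{\p V}$ is locally bounded in $H^{3/2}$ as $(Q,\omega)$ varies. Interpolation with continuity in $H^{1/2}$ gives continuity in $H^1(\p V)\subset C(\p V)$.
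\end{proof}

\end{document}
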